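# A short proof of the Cisinski–Déglise descent theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cisinski and Déglise attach a model structure on complexes to each descent structure on a Grothendieck category, and identify its fibrant objects. We deduce their theorem from one elementary lemma about cones, with no induction over cells and no localizing subcategories. The same lemma gives an explicit descent structure for every generating set, the localized model structures, and their fibrations, without the theorems of Smith or Hirschhorn.

## 1. Introduction

### The theorem

Let $\mathcal A$ be a Grothendieck category and $\mathcal G$ a set of generators. Essentially small families are replaced by sets of representatives. Complexes are unbounded cochain complexes. We write $[X,Y]$ for chain homotopy classes of maps and $D(X,Y)$ for morphisms in the derived category.

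Let $S^nE$ be the object $E$ placed in degree $n$, and let $D^nE$ be $E\xrightarrow{1}E$ in degrees $n,n+1$. The following definitions come from [CD].

- The *$\mathcal G$-cofibrations* are the maps generated under pushouts, transfinite compositions and retracts by the inclusions $S^{n+1}E\to D^nE$, for $E\in\mathcal G$ and $n\in\mathbb Z$. A complex $Q$ is *cofibrant* if $0\to Q$ is a $\mathcal G$-cofibration.
- A complex $K$ is *$\mathcal G$-local* if $[E[n],K]\to D(E[n],K)$ is bijective for all $E\in\mathcal G$ and all $n$.
- For a set $\mathcal H$ of complexes, $K$ is *$\mathcal H$-flasque* if $[H,K[n]]=0$ for all $H\in\mathcal H$ and all $n$.
- The pair $(\mathcal G,\mathcal H)$ is a *descent structure* if the members of $\mathcal H$ are cofibrant and acyclic, and every $\mathcal H$-flasque complex is $\mathcal G$-local.

**Theorem A** ([CD, Theorem 1.7]; Theorem 2.5 in the journal version). *Let $(\mathcal G,\mathcal H)$ be a descent structure. Then $\mathrm{Comp}(\mathcal A)$ is a proper cellular model category whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the $\mathcal G$-cofibrations. A complex is fibrant if and only if it is $\mathcal H$-flasque, if and only if it is $\mathcal G$-local.*

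### Previous proofs

I know of two proofs in this generality, both from [CD]. Later accounts such as [BPØ, Appendix B] follow that paper.

The direct proof checks Kan's recognition theorem through five lemmas [CD, 1.10–1.14] and then treats the fibrant objects. It rests on three facts.

1. For cofibrant $Q$, the inclusion $Q\oplus Q\to\mathrm{Cyl}(Q)$ is a cofibration. This is proved by computing cones of the generating maps, followed by an induction over pushouts, transfinite compositions and retracts.
2. Cofibrant complexes lie in the localizing subcategory of the homotopy category generated by $\mathcal G$. This needs a second transfinite argument, omitted in [CD]. To apply it, one must also know that the functor to the derived category preserves coproducts.
3. The shifts of the objects of $\mathcal G$ detect zero objects in the derived category.

The other proof [CD, Remark 1.15] obtains the model structure from Smith's theorem and the accessibility of the class of quasi-isomorphisms [Be]. It works for every $\mathcal G$, but it does not by itself identify the fibrant objects.

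There are several related constructions. Christensen–Hovey [CH] and Gillespie [Gi] construct a model structure with the same cofibrations and, in general, fewer weak equivalences. Hovey [Ho2] and Saorín–Šťovíček [SŠ] construct other models of the derived category. Hinich [Hin] and Choudhury–Gallauer [CG] prove the analogue of Theorem A for presheaves on a site.

### What is new

We keep the recognition theorem and use none of the facts 1–3. Both transfinite arguments are replaced by one observation: a lifting problem of $Q\to\mathrm{Cone}(1_Q)$ against $p$ is a lifting problem of $0\to Q$ against a map whose underlying graded map is $1\oplus p$. This observation shows that the generating trivial cofibrations are cofibrations, and also that local complexes are fibrant. Sections 3 and 4 contain the complete proof.

The method also proves the following complements. Call $p:X\to Y$ a *$\mathcal G$-surjection* if $\mathrm{Hom}_{\mathcal A}(E,p^n)$ is surjective for all $E\in\mathcal G$ and all $n$. For a set $\mathcal T$ of complexes, call $K$ *$\mathcal T$-local* if $D(T,K[n])=0$ for all $T\in\mathcal T$ and all $n$. Call $f$ a *$\mathcal T$-equivalence* if $D(f,K)$ is bijective for all $\mathcal T$-local $K$.

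**Theorem B.** *Let $\mathcal G$ be any set of generators.*

1. *The set $\mathcal R$ of resolutions of generators, defined in §5, makes $(\mathcal G,\mathcal R)$ a descent structure.*
2. *For every set $\mathcal T$ of complexes, the $\mathcal G$-cofibrations and $\mathcal T$-equivalences define a proper cellular model structure. Its fibrations are the $\mathcal G$-surjections whose kernel is $\mathcal G$-local and $\mathcal T$-local. For $\mathcal T=\varnothing$, this describes the fibrations of Theorem A.*

In [CD], the existence of some descent structure is deduced from Smith's theorem; the one given here is explicit. Part 2 is contained in [CD, 3.5, 4.9, 4.10]. The proof there uses Hirschhorn's localization theorem and a Quillen equivalence with a localized module category.

Several ingredients are classical. Part (a) of our lemma is the usual chase for surjective quasi-isomorphisms, as in [Ho1, §2.3] and [CD, 1.14]. Part (b) uses an instance of the adjunction behind Quillen's axiom SM7; see [Ho1, §4.2]. Hinich [Hin] uses cone inclusions as generating trivial cofibrations for presheaves. The resolutions in §5 imitate Verdier's hypercovers [V], and their indexing by subsets of Hom-sets follows [SŠ, §2].

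## 2. Background

For a set $I$ of maps, $I$-inj denotes the maps with the right lifting property against $I$, and $I$-cof the maps with the left lifting property against $I$-inj. The class $I$-cell consists of transfinite compositions of pushouts of maps in $I$.

The category $\mathrm{Comp}(\mathcal A)$ is Grothendieck. Hence it is complete and cocomplete, and all its objects are small [Ho2, Proposition 1.2]. By the small object argument, $I$-cof consists of the retracts of maps in $I$-cell [Ho1, 2.1.14–15]. We use the following formal consequence of that argument.

**Recognition theorem** (Kan; [Ho1, 2.1.19]). *Let $W$ be a class of maps in $\mathrm{Comp}(\mathcal A)$ that contains the identities, is closed under retracts, and satisfies two-out-of-three. Let $I,J$ be sets of maps such that*

$$\text{(R1)}\quad J\text{-cell}\subset W\cap I\text{-cof},\qquad\qquad \text{(R2)}\quad I\text{-inj}=W\cap J\text{-inj}.$$

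*Then there is a model structure, cofibrantly generated by $I$ and $J$, with weak equivalences $W$, cofibrations $I$-cof and fibrations $J$-inj.*

Let $\mathrm{Hom}^\bullet(P,X)$ be the Hom complex, with differential $\partial f=df-(-1)^{|f|}fd$. Its cohomology groups are the $[P,X[n]]$. Write $P\perp X$ if it is acyclic, and $\mathcal S\perp X$ if $P\perp X$ for all $P\in\mathcal S$. Thus "$K$ is $\mathcal H$-flasque" means $\mathcal H\perp K$.

Because $\mathcal G$ generates, a map of $\mathcal A$ that is surjective on each $\mathrm{Hom}_{\mathcal A}(E,-)$, $E\in\mathcal G$, is an epimorphism. Applying this to $p^n$ and to $K^{n-1}\to Z^nK$ gives:

$$\mathcal G\text{-surjections are epimorphisms, and }\ \mathcal G\perp K\ \text{ implies that }K\text{ is acyclic.}\tag{1}$$

## 3. The cone lemma

Let $CP$ be the cone of the identity of $P$, so that $(CP)^k=P^k\oplus P^{k+1}$ and $d(a,b)=(da+b,-db)$. For a set $\mathcal S$ of complexes, put

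$$I(\mathcal S)=\{\,P[n]\hookrightarrow C(P[n])\ :\ P\in\mathcal S,\ n\in\mathbb Z\,\}.$$

Since $C(S^{n+1}E)=D^nE$, the $\mathcal G$-cofibrations are exactly the maps in $I(\mathcal G)$-cof.

**Lemma.** *Let $\mathcal S$ be a set of complexes.*

**(a)** *A map $p:X\to Y$ is in $I(\mathcal S)$-inj if and only if $\mathcal S\perp\ker p$ and $\mathrm{Hom}^\bullet(P,p)$ is surjective for all $P\in\mathcal S$.*

**(b)** *If $0\to Q$ is in $I(\mathcal S)$-cof, then $I(\{Q\})\subset I(\mathcal S)$-cof. In particular, $\mathcal S\perp K$ implies $Q\perp K$.*

*Proof.* A chain map $CP\to X$ is the same as an element $w\in\mathrm{Hom}^{-1}(P,X)$, and its restriction to $P$ is $\partial w$. Allowing for shifts, a lifting problem of $I(\{P\})$ against $p$ is therefore a pair of homogeneous elements

$$u\in\mathrm{Hom}^{m}(P,X),\quad v\in\mathrm{Hom}^{m-1}(P,Y),\qquad \partial u=0,\quad pu=\partial v.$$

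A solution is an element $w$ with $\partial w=u$ and $pw=v$.

(a) Suppose all these problems are solvable. The problems $(u,0)$ show that $P\perp\ker p$. Given any $v$, solving $(0,\partial v)$ gives a cocycle $u$ with $pu=\partial v$. Solving $(u,v)$ then gives a preimage of $v$.

Conversely, given a problem $(u,v)$, choose $w'$ with $pw'=v$. Then $u-\partial w'$ is a cocycle of $\mathrm{Hom}^\bullet(P,\ker p)$, so it equals $\partial w''$ with $pw''=0$. Take $w=w'+w''$.

(b) By (a), $I(\mathcal S)$-inj is stable under shifts, and hence so is $I(\mathcal S)$-cof. It therefore suffices to lift $Q\to CQ$ against each $p:X\to Y$ in $I(\mathcal S)$-inj. Define a complex $F(p)$ by

$$F(p)^k=X^k\oplus Y^{k-1},\qquad d(x,y)=(dx,\ px-dy),$$

and consider the chain map

$$\pi:F(1_X)\to F(p),\qquad \pi(x,x')=(x,px').$$

Its kernel is $(\ker p)[-1]$, and $\mathrm{Hom}^\bullet(P,\pi)$ is surjective whenever $\mathrm{Hom}^\bullet(P,p)$ is. So $\pi\in I(\mathcal S)$-inj by (a).

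A lifting problem $(u,v)$ of $Q\to CQ$ against $p$ is exactly a chain map $Q\to F(p)$. By the hypothesis on $Q$, it lifts through $\pi$ to a chain map $(u,w):Q\to F(1_X)$. This says that $\partial w=u$ and $pw=v$, as required.

For the last assertion, apply (a) to $K\to0$, first for $\mathcal S$ and then for $\{Q\}$. ∎

## 4. Proof of Theorem A

For $E\in\mathcal G$, the complex $CE$ is contractible. It is also cofibrant, being built by attaching two cells. So we may add these complexes to $\mathcal H$ without changing which complexes are flasque. Put

$$I=I(\mathcal G),\qquad J=I(\mathcal H),\qquad W=\{\text{quasi-isomorphisms}\}.$$

By Lemma (a), $I$-inj consists of the $\mathcal G$-surjections $p$ with $\mathcal G\perp\ker p$. Since $\mathcal H$ contains every $CE$, each map in $J$-inj is a $\mathcal G$-surjection with flasque kernel.

**Step 1. The model structure.** Lemma (b) gives $J\subset I$-cof. The maps in $J$ are monomorphisms between acyclic complexes. Monomorphisms in $W$ are stable under pushout, which preserves their cokernel, and under transfinite composition, because filtered colimits are exact. This proves (R1), and also $I\text{-inj}\subset J\text{-inj}$.

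For (R2), let $p\in J$-inj have kernel $K$. By (1), $p$ is an epimorphism, so $p\in W$ if and only if $K$ is acyclic. Also, $p\in I$-inj if and only if $\mathcal G\perp K$. In view of (1), it remains to check that

$$\mathcal G\perp K\quad\text{for every acyclic }\mathcal H\text{-flasque complex }K.\tag{$*$}$$

Such a $K$ is $\mathcal G$-local, so $[E[n],K]=D(E[n],K)=0$. The recognition theorem now gives the model structure.

**Step 2. Fibrant objects.** By Lemma (a), $K$ is fibrant if and only if it is flasque. Flasque complexes are local by hypothesis.

Conversely, let $K$ be local, and choose a quasi-isomorphism $s:K\to K'$ with $K'$ fibrant. Both complexes are local, so each map $[E[n],s]$ is bijective. That is, $\mathcal G\perp\mathrm{Cone}(s)$. Lemma (b) gives $\mathcal H\perp\mathrm{Cone}(s)$. Since $\mathcal H\perp K'$, we get $\mathcal H\perp K$.

The remaining two steps are routine checks, independent of the method.

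**Step 3. Properness.** Cofibrations are monomorphisms and fibrations are epimorphisms. If $f'$ is the pushout of $f$ along a monomorphism $i$, there is an exact sequence

$$0\to\mathrm{Cone}(f)\to\mathrm{Cone}(f')\to C(\operatorname{coker}i)\to0.$$

The two cones are thus quasi-isomorphic, so $f\in W$ implies $f'\in W$. The case of a pullback along an epimorphism is dual.

**Step 4. Cellularity.** The definition [Hir, 12.1.1] requires three things: cofibrations are effective monomorphisms, the domains of $J$ are small relative to $I$, and the domains and codomains of $I$ are compact. The first two hold because every monomorphism in an abelian category is effective and every complex is small.

Compactness asks for a cardinal $\kappa$ such that, for each presented relative $I$-cell complex $X\to Y$, every map from $S^nE$ or $D^nE$ to $Y$ factors through a subcomplex with at most $\kappa$ cells. Take an infinite $\kappa$ that bounds the number of subobjects of each $E\in\mathcal G$.

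As a graded object, $Y$ is the direct sum of $X$ and one shifted generator for each cell. For a set $U$ of cells, let $Y_U$ be the sum of $X$ and the summands indexed by $U$. Given $f:E\to Y^n$, exactness of filtered colimits shows that $E$ is the union of the subobjects $f^{-1}(Y^n_F)$, with $F$ finite. At most $\kappa$ of these are distinct, so $f$ lands in some $Y_U$ with $|U|\le\kappa$.

Apply the same argument to the attaching maps of the cells in $U$, enlarge $U$ accordingly, and repeat countably many times. The resulting set has at most $\kappa$ cells and is closed under attaching maps. It therefore defines a subcomplex, through which the chain map determined by $f$ factors. ∎

## 5. Proof of Theorem B

Step 1 used the descent hypothesis only through $(*)$. So let $\mathcal H$ be any set of cofibrant acyclic complexes satisfying $(*)$. By Step 1 and Lemma (a), every complex has a quasi-isomorphism to a flasque one. We claim that

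$$[Q,K]\xrightarrow{\ \sim\ }D(Q,K)\qquad\text{for }Q\text{ cofibrant and }K\text{ flasque}.\tag{2}$$

If $s:K\to K'$ is a quasi-isomorphism between flasque complexes, its cone is acyclic and flasque. By $(*)$ and Lemma (b), $Q\perp\mathrm{Cone}(s)$, so $[Q,s]$ is bijective.

Now use the calculus of fractions. Every element of $D(Q,K)$ has the form $s^{-1}f$ for a quasi-isomorphism $s:K\to K'$. A chain map $g:Q\to K$ vanishes in $D(Q,K)$ exactly when $sg$ is null-homotopic for some such $s$. In both cases we may take $K'$ flasque, which proves (2).

Taking $Q=E[n]$ in (2) shows that $(\mathcal G,\mathcal H)$ is a descent structure.

### Proof of B.1

A *resolution of a generator* is a complex $R$ with $R^k=0$ for $k>0$ and $R^0\in\mathcal G$, built downwards as follows. For each $k\le0$, choose a jointly epimorphic subset

$$\Phi_k\subset\coprod_{E\in\mathcal G}\mathrm{Hom}_{\mathcal A}(E,Z^kR).$$

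Put $R^{k-1}=\bigoplus_{\varphi\in\Phi_k}\operatorname{dom}\varphi$, with differential given by the maps $\varphi$.

Such an $R$ is acyclic. It is cofibrant because each stage attaches one cell along each $\varphi$. There is only a set of choices at each of countably many stages, so up to isomorphism these complexes form a set $\mathcal R$.

We check $(*)$ for $\mathcal R$. Let $K$ be acyclic and $\mathcal R$-flasque. After shifting $K$, it suffices to show that each $z:E\to Z^0K$, with $E\in\mathcal G$, factors through $d:K^{-1}\to Z^0K$.

We build a resolution $R$ and a chain map $f:R\to K$ with $R^0=E$ and $f^0=z$. Suppose both are built in degrees $\ge k$, so that $f^k$ maps $Z^kR$ to $Z^kK$. Let $\Phi_k$ consist of all $\varphi:E'\to Z^kR$, with $E'\in\mathcal G$, that factor through the projection

$$Z^kR\times_{Z^kK}K^{k-1}\longrightarrow Z^kR.$$

This projection is an epimorphism because $K$ is acyclic. As $\mathcal G$ generates, $\Phi_k$ is jointly epimorphic. It defines $R^{k-1}$, and a choice of factorization for each $\varphi$ defines $f^{k-1}$.

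Since $K$ is flasque, $f=dh+hd$ for some $h$. As $R^1=0$, this gives $z=dh^0$. ∎

### Proof of B.2

Choose a descent structure $(\mathcal G,\mathcal H)$ with every $CE$ in $\mathcal H$. Replace each member of $\mathcal T$ by a quasi-isomorphic cofibrant complex. Put $\mathcal S=\mathcal H\cup\mathcal T$, $I=I(\mathcal G)$ and $J=I(\mathcal S)$.

By Theorem A and (2), $\mathcal S\perp K$ holds if and only if $K$ is $\mathcal G$-local and $\mathcal T$-local. Every $\mathcal T$-local complex is quasi-isomorphic to such a $K$. Hence

$$f\text{ is a }\mathcal T\text{-equivalence}\iff D(\mathrm{Cone}(f),K)=0\ \text{ whenever }\mathcal S\perp K.\tag{3}$$

By their definition, $\mathcal T$-equivalences include the quasi-isomorphisms, are closed under retracts, and satisfy two-out-of-three.

*(R1).* Let $j\in J$-cell have cokernel $Q$. By Lemma (b), $j\in I$-cof. The map $0\to Q$ is a pushout of $j$, so it lies in both $I$-cof and $I(\mathcal S)$-cof. If $\mathcal S\perp K$, then (2) and Lemma (b) give $D(Q,K)=[Q,K]=0$. Since $j$ is a monomorphism, its cone is quasi-isomorphic to $Q$. By (3), $j$ is a $\mathcal T$-equivalence.

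*(R2).* A map in $I$-inj is a quasi-isomorphism, and lies in $J$-inj because $J\subset I$-cof. Conversely, let $p\in J$-inj be a $\mathcal T$-equivalence with kernel $K$. Then $p$ is a $\mathcal G$-surjection, $\mathcal S\perp K$, and $\mathrm{Cone}(p)$ is quasi-isomorphic to $K[1]$. By (3), $D(K[1],K[1])=0$, so $K$ is acyclic. Now $(*)$ and Lemma (a) give $p\in I$-inj.

This gives the model structure. Steps 3 and 4 apply unchanged, since by (3) being a weak equivalence depends only on the quasi-isomorphism class of the cone.

Finally, each $P\in\mathcal S$ is a retract of an $I$-cell complex, so each $P^k$ is a summand of a sum of generators. Thus $\mathrm{Hom}^\bullet(P,p)$ is surjective for every $\mathcal G$-surjection $p$. By Lemma (a), the fibrations are exactly the $\mathcal G$-surjections with $\mathcal S\perp\ker p$. ∎
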